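# A short proof of unconditional well-posedness for periodic KdV-type equations with a general flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molinet and Tanaka proved unconditional local well-posedness in $H^s(\mathbb T)$ for $\partial_tu+Lu+\partial_xf(u)=0$, where $L$ is dispersive of order $\alpha+1\in[2,3]$ and $f$ is entire. They first treated $s\ge 1-\frac{\alpha}{2(\alpha+1)}$, and later $s\ge1-\frac\alpha4$ with $s>\frac12$. We give a short, self-contained proof of both results, endpoints included. The flux is never expanded in a power series, so it only needs to be smooth. One estimate for a product of four functions gives one linear energy inequality, from which existence, uniqueness and continuous dependence all follow.

## 1. Introduction

We consider real solutions of
$$
\partial_tu+Lu+\partial_xf(u)=0,\qquad u(0)=u_0,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1.1}
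$$
Here $L=-ip(D_x)$ with $D_x=-i\partial_x$. The symbol $p\in C^1(\mathbb R)\cap C^2(\mathbb R\setminus\{0\})$ is real and odd, and for some $\xi_0>0$,
$$
p'(\xi)\asymp\xi^\alpha,\qquad p''(\xi)\asymp\xi^{\alpha-1}\qquad(\xi\ge\xi_0). \tag{1.2}
$$
Solutions are understood in the sense of distributions. If a solution lies in $L^\infty(0,T;H^s)$ with $s>1/2$, its Fourier coefficients are Lipschitz in time after modification on a null set. We use this representative, for which the $H^s$ bound holds at every time.

**Theorem.** *Assume (1.2) with $\alpha\ge1$, let $f\in C^\infty(\mathbb R;\mathbb R)$, and fix*
$$
\tfrac12<\sigma<1,\qquad \sigma\ge1-\tfrac\alpha4 .
$$

1. *For every $r>0$ there is $T(r)>0$, depending only on $r,p,f,\sigma$, such that the following holds for all $s\ge\sigma$. Each $u_0\in H^s(\mathbb T)$ with $\|u_0\|_{H^\sigma}\le r$ gives rise to a solution $u\in C([0,T(r)];H^s)$ of (1.1). On this set of data, $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T(r)];H^s)$.*
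2. *For every $T>0$, two solutions in $L^\infty(0,T;H^\sigma)$ with the same initial datum coincide.*

### Previous results

For $1\le\alpha\le2$ and entire $f$, Molinet and Tanaka [8, Theorem 1.1] proved unconditional well-posedness for
$$
s\ge s(\alpha)=1-\frac{\alpha}{2(\alpha+1)},
$$
with lifespan at least $g(\|u_0\|_{H^{s(\alpha)}})$ for a smooth decreasing function $g>0$. This is the case $\sigma=s(\alpha)$ of our theorem. Indeed, $s(\alpha)\in[\frac23,\frac34]$ and $s(\alpha)\ge1-\frac\alpha4$, and we can choose such a $g$ with $g\le T(k)$ on $[k-1,k]$ for all integers $k\ge1$.

The best result I know for this class is their later extension [9] to $s\ge1-\frac\alpha4$, $s>\frac12$, which the theorem also covers. They obtain a larger range on the real line in [10]. For power nonlinearities on the circle, well-posedness was known for generalized KdV when $s\ge\frac12$ [2], and for generalized Benjamin–Ono when $s\ge\frac34$ [5].

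### What is new

The proofs in [8, 9] expand $f$ in a power series and estimate multilinear forms of every degree, tracking how the constants depend on the degree. They use Bourgain spaces and prove separate energy estimates for solutions and for differences. The case analysis in [8] compares as many as six frequencies.

The contribution here is a simpler proof, based on two points.

- **One nonlinear coefficient replaces the power series.** Lemma 4 estimates $\iint G(u)v_1v_2v_3$ directly. We mollify $G(u)$ in space and time. The mollified part cannot cancel the three-wave resonance function. The remainder is bounded pointwise by increments of $u$, so a bilinear estimate applies to it.
- **One energy inequality suffices.** Both $u_x$ and the difference of two solutions solve an equation $w_t+Lw+(aw)_x=0$. Proposition 6 treats both, at all regularities $s\ge\sigma$.

We use no Bourgain spaces, modified energies or gauge transforms, and no prior existence theorem for (1.1). The regularity threshold of [9] is not lowered. The extension from entire to smooth $f$ is, as far as I know, new.

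Several ingredients are known. Lemma 1(b) is a form of the resonance bound in [8], and Lemma 2 is Meyer's telescoping argument [7]. Lemma 3 is a version of the refined bilinear estimates of [9] (see also [4]); it combines counting as in [1] with the short time intervals of [6]. The use of modulation bounds inside an energy estimate follows Molinet and Vento [11]. Bounding a mollification error by increments is in the spirit of [3], and frequency envelopes are used as in [12]. Everything needed beyond elementary Littlewood–Paley theory is proved below.

## 2. Notation and three elementary lemmas

Set $\gamma=\sigma-\frac12$, so that
$$
0<\gamma<\tfrac12,\qquad 1-\tfrac\alpha2\le2\gamma .
$$
Write $\mathcal L=\partial_t+L$ and $U(t)=e^{-tL}$. We denote the $L^2(\mathbb T)$ norm by $\|\cdot\|$, and put $L^q_T=L^q([0,T]\times\mathbb T)$. In Sections 2–4, $T\in(0,1]$ is arbitrary. Constants may depend on $p,f,\sigma$, but never on $T$ or on frequencies.

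The letters $J,K,M,N$ denote numbers in $\{1,2,4,\dots\}$. We write $K\ll N$ if $16K\le N$, and $K\sim N$ if $N/8\le K\le8N$.

Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put
$$
P_1=\chi(D_x),\qquad P_N=\chi(D_x/N)-\chi(2D_x/N)\quad(N\ge2).
$$
We write $u_N=P_Nu$, $u_{\le N}=\sum_{M\le N}u_M$, and so on. The spectrum of $u_N$ lies in $A_N$, where $A_1=[-2,2]$ and $A_N=\{N/2\le|\xi|\le2N\}$ for $N\ge2$. For $N\ge16$, the functions $u$ and $u_{\ge N/4}$ have the same Fourier coefficients on $|\xi|\ge N/4$. We use the norms
$$
\|u\|_{H^s}^2=\sum_NN^{2s}\|u_N\|^2,\qquad \|u\|_{B^s}=\sup_NN^s\|u_N\| .
$$

Fix $\rho\in(\frac12,\sigma)$. For an integer $m\ge1$, an *$m$-envelope* is a positive sequence $(c_N)$ with
$$
2^{-m}c_N\le c_{2N}\le2^{-\rho}c_N .
$$
The sequence $N^{-\sigma}$ is an $m$-envelope, and so is the minimum of two $m$-envelopes.

An *$N$-wave* is a real Lipschitz function $v$ on $\mathbb R\times\mathbb T$ with spatial spectrum in $A_N$ and
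$$
[v]_N:=\|v\|_{L^\infty_tL^2_x}+N^{-1}\|\mathcal Lv\|_{L^\infty_tL^2_x}<\infty .
$$
This norm is invariant under translations in space and time. A spatial Fourier multiplier increases it by at most the supremum of its symbol on $A_N$.

**Lemma 1 (the symbol).**

(a) *For $x\ge0$ and all sufficiently large $y$, uniformly in $x$, we have $p'(x+y)-p'(x)\gtrsim y^\alpha$.*

(b) *There is $\varepsilon\in(0,\frac18]$ with the following property. If $N_1\le N_2\le N_3$, $N_1$ is sufficiently large, $\xi_j\in A_{N_j}$ and $|\xi_1+\xi_2+\xi_3|\le2\varepsilon N_1$, then*
$$
|p(\xi_1)+p(\xi_2)+p(\xi_3)|>8\varepsilon N_1N_3^\alpha .
$$

*Proof.* (a) The function $p'$ is bounded on $[0,\xi_0]$ and increasing afterwards, so $p'(x+y/2)\ge p'(x)-C$. On $[x+y/2,x+y]$ we have $p''\gtrsim y^{\alpha-1}$. These two facts give (a).

(b) Replacing $\xi_3$ by $-\xi_1-\xi_2$ changes $\sum p(\xi_j)$ by $O(\varepsilon N_1N_3^\alpha)$. Up to order and a common sign, the frequencies are then $-x,-y,x+y$, with $N_1/4\le x\le y$ and $y\ge N_3/8$. By (a),
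$$
p(x+y)-p(x)-p(y)=\int_0^x\big(p'(\theta+y)-p'(\theta)\big)\,d\theta\gtrsim N_1N_3^\alpha .
$$
Now choose $\varepsilon$ small. ∎

**Lemma 2 (composition).** *Let $X$ be $L^\infty(0,T;L^2)$ or $L^4_T$. Let $G\in C^\infty(\mathbb R^2)$, let $c$ be an $m$-envelope, and let $0\le\beta\le\frac12$. Suppose that an $\mathbb R^2$-valued function $\mathbf u$ satisfies $\sum_M\|\mathbf u_M\|_{L^\infty_T}\le B$ and $\|\mathbf u_M\|_X\le M^\beta c_M$ for all $M$. Then*
$$
\|P_N(G(\mathbf u)-G(0))\|_X\le C(G,B,m)\,N^\beta c_N .
$$

*Proof.* Telescoping gives
$$
G(\mathbf u)-G(0)=\sum_Mg_M\cdot\mathbf u_M,\qquad g_M=\int_0^1\nabla G(\mathbf u_{<M}+\theta\mathbf u_M)\,d\theta .
$$
By the chain rule and Bernstein's inequality, $\|\partial_x^jg_M\|_{L^\infty_T}\lesssim M^j$. Hence $\|\partial_x^j(g_M\cdot\mathbf u_M)\|_X\lesssim M^{j+\beta}c_M$. Using $j=m+1$ for $M<N$ and $j=0$ for $M\ge N$, we bound the norm in question by a constant times
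$$
\sum_{M<N}(M/N)^{m+1}M^\beta c_M+\sum_{M\ge N}M^\beta c_M\lesssim N^\beta c_N. \qquad ∎
$$

For $K\le N$, put $\mu(K,N)=1$ if $K\ll N$, and $\mu(K,N)=K^\gamma$ if $K\sim N$.

**Lemma 3 (two waves).** *If $v$ is a $K$-wave, $w$ is an $N$-wave and $K\le N$, then*
$$
\|vw\|_{L^2_T}\lesssim T^{1/4}\mu(K,N)\,[v]_K[w]_N .
$$
*In particular, $\|w\|_{L^4_T}\lesssim T^{1/8}N^{\gamma/2}[w]_N$.*

*Proof.* Write $\mu=\mu(K,N)$ and let $C_0$ be a large constant. Bernstein's inequality gives the bound $(TK)^{1/2}[v]_K[w]_N$, which suffices if $N\le C_0T^{-1/2}$. So assume $N>C_0T^{-1/2}$. We first show that, for $\phi,\psi$ with spectra in $A_K,A_N$,
$$
\|U(t)\phi\;U(t)\psi\|_{L^2([0,1/N]\times\mathbb T)}\lesssim N^{-1/2}\mu\,\|\phi\|\|\psi\| . \tag{2.1}
$$
Complex conjugation commutes with $U(t)$, and conjugating one factor does not change the modulus of the product. We may therefore assume that both spectra lie in $[0,\infty)$.

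The $n$-th Fourier coefficient of the product is $\sum_\xi z_\xi e^{itq(\xi)}$, where
$$
z_\xi=\hat\phi(\xi)\hat\psi(n-\xi),\qquad q(\xi)=p(\xi)+p(n-\xi).
$$
Here $\xi$ ranges over the integers of the interval on which $0\le\xi\in A_K$ and $0\le n-\xi\in A_N$. For any $\tau\in\mathbb R$, only $O(\mu^2)$ of these integers satisfy $|q(\xi)-\tau|\le N$:

- If $K\ll N$, Lemma 1(a) gives $-q'\gtrsim N^\alpha\ge N$ on this interval.
- If $K\sim N$, then $q''\gtrsim N^{\alpha-1}$. Thus $\{|q-\tau|\le N\}$ is covered by two intervals of length $O(N^{1-\alpha/2})=O(N^{2\gamma})$.

Choose a Schwartz function $\eta\ge\mathbf 1_{[0,1]}$ with $\hat\eta$ supported in $[-1,1]$. Then
$$
\int\eta(Nt)\Big|\sum_\xi z_\xi e^{itq(\xi)}\Big|^2dt
\lesssim\frac1N\sum_{|q(\xi)-q(\xi')|\le N}|z_\xi||z_{\xi'}|
\lesssim\frac{\mu^2}N\sum_\xi|z_\xi|^2 .
$$
Summing over $n$ proves (2.1).

On an interval $I=[t_0,t_0+1/N]$, Duhamel's formula gives the pointwise bound
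$$
|v(t)|\le|U(t-t_0)v(t_0)|+\int_I|U(t-t')\mathcal Lv(t')|\,dt',
$$
and $\|v(t_0)\|+\int_I\|\mathcal Lv\|\,dt'\le[v]_K$. The same holds for $w$. By (2.1) and Minkowski's inequality,
$$
\|vw\|_{L^2(I\times\mathbb T)}^2\lesssim N^{-1}\mu^2[v]_K^2[w]_N^2 .
$$
Cover $[0,T]$ by at most $1+NT$ such intervals and use $N^{-1}+T\lesssim T^{1/2}$. ∎

## 3. The key estimate

In this section and the next, $\mathbf u:\mathbb R\times\mathbb T\to\mathbb R^2$ satisfies
$$
[\mathbf u_N]_N\le c_N\le RN^{-\sigma}\quad\text{for all }N, \tag{3.1}
$$
where $c$ is an $m$-envelope, and $G\in C^\infty(\mathbb R^2;\mathbb R)$. Constants may depend on $R,m,G$, but not otherwise on $c$. Since $\sigma>\frac12$, Bernstein's inequality gives $\sum_N\|\mathbf u_N\|_{L^\infty(\mathbb R\times\mathbb T)}\lesssim1$.

**Lemma 4 (three waves and a coefficient).** *Let $N_1\le N_2\le N_3$, and let $v_j$ be an $N_j$-wave with $[v_j]_{N_j}\le1$. Put*
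$$
\mathcal I=\int_0^T\!\!\int_{\mathbb T}G(\mathbf u)\,v_1v_2v_3\,dx\,dt .
$$

(i) *We have $|\mathcal I|\lesssim T^{1/2}N_1^{-1/2}\mu(N_1,N_3)$.*

(ii) *If $N_2\ll N_3$, then also $|\mathcal I|\lesssim T^{1/2}N_3^\gamma c_{N_3}$.*

*Proof.* Write $b=G(\mathbf u)$, $K=N_1$ and $N=N_3$.

(i) Bernstein's inequality gives $|\mathcal I|\lesssim TK^{1/2}$, which suffices if $K\le C_0T^{-1/2}$. Assume $K>C_0T^{-1/2}$, with $C_0$ large enough for Lemma 1(b). With $\varepsilon$ from that lemma, set
$$
\Lambda=\varepsilon KN^\alpha,\qquad b^\flat=\chi(D_t/\Lambda)\,\chi\big(D_x/(\varepsilon K)\big)\,b .
$$
Then $\|b^\flat\|_{L^\infty}\lesssim1$. We estimate the contributions of $b-b^\flat$ and $b^\flat$ separately.

*The contribution of $b-b^\flat$.* For every $M$,
$$
\|\mathbf u_Mv_2\|_{L^2_T}+M^{-1}\|(\partial_x\mathbf u_M)v_2\|_{L^2_T}+M^{-\alpha-1}\|(\partial_t\mathbf u_M)v_2\|_{L^2_T}\lesssim T^{1/4}M^{-1/2}. \tag{3.2}
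$$
The first two terms are bounded by Lemma 3, whose loss is $O(M^\gamma)$ whichever of $M,N_2$ is larger, since $M^\gamma c_M\lesssim M^{-1/2}$. For the third, write $\partial_t\mathbf u_M=-L\mathbf u_M+\mathcal L\mathbf u_M$. Lemma 3 applies to $L\mathbf u_M$, while $\|\mathcal L\mathbf u_M\|_{L^\infty}\lesssim M^{3/2}c_M\lesssim M^{\alpha+1/2}$ and $\|v_2\|_{L^2_T}\le T^{1/2}$. The same argument gives (3.2) for every space-time translate of $\mathbf u_M$.

Define the increment
$$
\Delta_{h,y}\mathbf u(t,x)=\mathbf u\Big(t-\frac h\Lambda,\;x-\frac y{\varepsilon K}\Big)-\mathbf u(t,x).
$$
For $M\le K$, express $\Delta_{h,y}\mathbf u_M$ by the fundamental theorem of calculus and use $M^{\alpha+1}/\Lambda\lesssim M/K$. For $M>K$, use the triangle inequality. Then (3.2) gives
$$
\begin{aligned}
\|(\Delta_{h,y}\mathbf u)v_2\|_{L^2_T}
&\lesssim T^{1/4}\Big((|h|+|y|)\sum_{M\le K}\frac{M^{1/2}}K+\sum_{M>K}M^{-1/2}\Big)\\
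&\lesssim T^{1/4}K^{-1/2}(1+|h|+|y|).
\end{aligned}
$$
Let $\kappa$ be the inverse Fourier transform of $\chi$, a Schwartz function of integral one. Since $G$ is Lipschitz on the range of $\mathbf u$, we have pointwise
$$
|b-b^\flat|\lesssim\iint_{\mathbb R^2}|\kappa(h)\kappa(y)|\,|\Delta_{h,y}\mathbf u|\,dh\,dy .
$$
By Minkowski's inequality and Lemma 3, the contribution of $b-b^\flat$ is at most
$$
\|(b-b^\flat)v_2\|_{L^2_T}\,\|v_1v_3\|_{L^2_T}\lesssim T^{1/2}K^{-1/2}\mu(K,N).
$$

*The contribution of $b^\flat$.* Put
$$
z_j=\mathbf 1_{[0,T]}(t)\,v_j,\qquad z_j^\flat=U(t)\,\chi(D_t/\Lambda)\big(U(-t)z_j\big).
$$
Both are bounded in $L^\infty_tL^2_x$. The $L^2$-valued function $U(-t)z_j(t)$ has two jumps of size at most $1$, and its derivative on $(0,T)$ has norm at most $N$. Its total variation is thus at most $2+NT$. Translating it by $h$ therefore changes it by at most $|h|(2+NT)$ in $L^1_tL^2_x$. Averaging against $\Lambda\kappa(\Lambda h)$ and using $\alpha\ge1$, we obtain
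$$
\|z_j-z_j^\flat\|_{L^1_tL^2_x}\lesssim\frac{1+NT}{\Lambda}\lesssim\frac{N^{-1}+T}{K}\lesssim\frac{T^{1/2}}K . \tag{3.3}
$$

The space-time spectrum of $z_j^\flat$ lies in $\{\xi\in A_{N_j},\ |\tau-p(\xi)|\le2\Lambda\}$. That of $b^\flat$ lies in $\{|\xi|\le2\varepsilon K,\ |\tau|\le2\Lambda\}$. By Lemma 1(b), four points taken from these four sets cannot sum to zero. As the $z_j^\flat$ are Schwartz in time, it follows that
$$
\int_{\mathbb R}\int_{\mathbb T}b^\flat z_1^\flat z_2^\flat z_3^\flat=0 .
$$
The contribution of $b^\flat$ therefore equals
$$
\int_{\mathbb R}\int_{\mathbb T}b^\flat\Big((z_1-z_1^\flat)z_2z_3+z_1^\flat(z_2-z_2^\flat)z_3+z_1^\flat z_2^\flat(z_3-z_3^\flat)\Big).
$$
In each term, put the difference in $L^1_t$ and the other factors in $L^\infty_t$. In space, put the factors with indices $2$ and $3$ in $L^2$, and the factor with index $1$ in $L^\infty$, at the Bernstein cost $K^{1/2}$. By (3.3), the result is $O(T^{1/2}K^{-1/2})$. This proves (i).

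(ii) The spectrum of $v_1v_2v_3$ lies in $|\xi|\ge N/4$, so we may replace $b$ by $b_{\ge N/4}$. Lemma 3 gives $\|\mathbf u_M\|_{L^4_T}\lesssim T^{1/8}M^{\gamma/2}c_M$. By Lemma 2, $b_M$ satisfies the same bound for $M\ge2$. Hence
$$
|\mathcal I|\le\|b_{\ge N/4}\|_{L^4_T}\|v_1\|_{L^4_T}\|v_2v_3\|_{L^2_T}
\lesssim T^{1/8}N^{\gamma/2}c_N\cdot T^{1/8}K^{\gamma/2}\cdot T^{1/4}. \qquad ∎
$$

## 4. One linear energy inequality

We keep assumption (3.1) and write $a=G(\mathbf u)$. Integrals involving $a_x$ are distributional pairings in $x$.

**Lemma 5.** *Let $K\le N$, and let $v,w$ be waves with $[v]_K\le1$ and $[w]_N\le1$. Then*
$$
\Big|\int_0^T\!\!\int_{\mathbb T}a_x\,vw\Big|\lesssim T^{1/2}
\begin{cases}1,&K\sim N,\\ K^{-1/2}Nc_N,&K\ll N.\end{cases}
$$

*Proof.* As $J\to\infty$, we have $G(\mathbf u_{\le J})\to a$ uniformly, and
$$
\big\|\big(\nabla G(\mathbf u_{\le J})-\nabla G(\mathbf u)\big)\cdot\partial_x\mathbf u_{\le J}\big\|_{L^\infty_tL^1_x}\lesssim J^{-\sigma}J^{1-\sigma}\to0 .
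$$
This justifies the chain rule in the form
$$
\int_0^T\!\!\int_{\mathbb T}a_x\,vw=\sum_M\int_0^T\!\!\int_{\mathbb T}\nabla G(\mathbf u)\cdot(\partial_x\mathbf u_M)\,vw .
$$
Apply Lemma 4 to the components of $\nabla G$, using $[\partial_x\mathbf u_M]_M\lesssim Mc_M$. The $M$-th term is bounded by $CT^{1/2}$ times the corresponding entry of the following table.

| | $M\ll N$ | $M\sim N$ | $M\gg N$ |
|---|---|---|---|
| $K\sim N$ | $M^{1/2}c_M$, by (i) | $N^{1/2+\gamma}c_N$, by (i) | $M^{1+\gamma}c_M^2$, by (ii) |
| $K\ll N$ | $Mc_M\,N^\gamma c_N$, by (ii) | $K^{-1/2}Nc_N$, by (i) | $M^{1+\gamma}c_M^2$, by (ii) |

Since $c_M\lesssim M^{-1/2-\gamma}$ and $\rho>\frac12$, we have
$$
\sum_MM^{1/2}c_M\lesssim1,\qquad \sum_{M\le N}Mc_M\lesssim N^{1/2-\gamma},
$$
$$
\sum_{M\ge N}M^{1+\gamma}c_M^2\lesssim\sum_{M\ge N}M^{1/2}c_M\lesssim N^{1/2}c_N .
$$
The first row thus sums to $O(1)$. In the second row, the two outer entries sum to $O(N^{1/2}c_N)$, and $N^{1/2}\le K^{-1/2}N$. ∎

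Let $\Pi_n$ be the orthogonal projection onto frequencies $|\xi|\le n$. Below, $\Pi$ is either the identity or some $\Pi_n$. The constants do not depend on this choice.

**Proposition 6.** *Let $w\in L^\infty(\mathbb R;L^2(\mathbb T))$ be real, with $\Pi w=w$ and*
$$
\mathcal Lw+\Pi\,\partial_x(aw)=0\quad\text{on }(0,T)\times\mathbb T .
$$
*If $[w_N]_N\le\delta Nc_N$ for all $N$, then for all $N$ and all $t\in[0,T]$,*
$$
\|w_N(t)\|\le\|w_N(0)\|+CT^{1/4}\delta Nc_N .
$$

*Proof.* We may take $\delta=1$ and $t=T$. Since $L$ is skew-adjoint and $\Pi w=w$,
$$
\|w_N(T)\|^2-\|w_N(0)\|^2=2\int_0^T\!\!\int_{\mathbb T}a\,w\,\partial_xP_N^2w .
$$
It suffices to bound this by $CT^{1/2}N^2c_N^2$. Split the first factor $w$ as
$$
w=\tilde w+\sum_{K\not\sim N}w_K,\qquad \tilde w=\sum_{K\sim N}w_K,
$$
and note that $P_Nw=P_N\tilde w$.

*The term $\tilde w$.* The operator $\partial_xP_N^2$ is convolution over $\mathbb R$ with an odd kernel $k$ satisfying $\int|yk(y)|\,dy\lesssim1$. Symmetrizing gives
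$$
2\int_{\mathbb T}a\,\tilde w\,\partial_xP_N^2\tilde w
=\int_{\mathbb R}k(y)\int_{\mathbb T}\big(a(x)-a(x-y)\big)\tilde w(x)\tilde w(x-y)\,dx\,dy .
$$
Since $a(x)-a(x-y)=y\int_0^1a_x(x-\theta y)\,d\theta$, this equals
$$
\int_{\mathbb R}yk(y)\int_0^1\!\!\int_{\mathbb T}a_x(x)\,\tilde w(x+\theta y)\,\tilde w(x+\theta y-y)\,dx\,d\theta\,dy .
$$
Each translate of $\tilde w$ is a sum of at most seven waves, of frequency $\sim N$ and norm $O(Nc_N)$. For any two such frequencies, the bound in Lemma 5 is $O(T^{1/2})$ in either case. The time integral is therefore $O(T^{1/2}N^2c_N^2)$.

*The terms $K\not\sim N$.* Put $J=\max(K,N)$. The product $F=w_K\,\partial_xP_N^2w$ has spectrum in $J/4\le|\xi|\le4J$. Thus $F=\partial_x(\ell*F)$ for a kernel $\ell$ with $\|\ell\|_{L^1(\mathbb R)}\lesssim J^{-1}$. Integrate by parts and apply Lemma 5 to each translate of $F$:
$$
\Big|\int_0^T\!\!\int_{\mathbb T}aF\Big|
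\lesssim T^{1/2}\,\frac{c_J}{\min(K,N)^{1/2}}\cdot Kc_K\cdot N^2c_N
\le T^{1/2}N^2c_N^2\cdot K^{1/2}c_K .
$$
For $K\gg N$, the last step uses $K^{1/2}c_K\le N^{1/2}c_N$. Summing over $K$ finishes the proof. ∎

## 5. Proof of the theorem

We also use the Galerkin equations
$$
\mathcal Lu+\Pi_n\partial_xf(u)=0,\qquad \Pi_nu=u . \tag{5.1}
$$
These are smooth finite-dimensional ODEs that conserve the mean and the $L^2$ norm, so their solutions are global.

**Corollary 7.** *For $R>0$ and an integer $m\ge1$, there is $T_*(R,m)\in(0,1]$ such that the following hold whenever $T\le T_*(R,m)$.*

(a) *If $u,v$ solve (1.1) and are bounded by $R$ in $B^\sigma$ on $[0,T]$, then*
$$
\sup_{t\in[0,T]}\|u(t)-v(t)\|_{B^{\sigma-1}}\le2\|u(0)-v(0)\|_{B^{\sigma-1}} .
$$

(b) *Let $u$ solve (5.1) and be bounded by $R$ in $B^\sigma$ on $[0,T]$. If $e$ is an $m$-envelope and $\|u_N(0)\|\le e_N$ for all $N$, then $\|u_N(t)\|\le8e_N$ for all $N$ and all $t\in[0,T]$.*

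*Proof.* Extend each solution from $[0,T]$ to $\mathbb R$ by the linear flow: take $U(t)u(0)$ for $t<0$ and $U(t-T)u(T)$ for $t>T$. Then $\mathcal Lu=-\mathbf 1_{[0,T]}\Pi\,\partial_xf(u)$. For an $m$-envelope $c$ with $c_N\le RN^{-\sigma}$, Lemma 2 shows that
$$
\sup_{t\in[0,T]}\|u_N(t)\|\le c_N\ \text{ for all }N\quad\Longrightarrow\quad[u_N]_N\lesssim c_N\ \text{ for all }N. \tag{5.2}
$$
This gives (3.1) after multiplying $c$ and $R$ by a constant $C(R,m)$.

(a) Take $\mathbf u=(u,v)$ and $c_N=RN^{-\sigma}$. The difference $w=u-v$ solves $\mathcal Lw+\partial_x(aw)=0$ on $(0,T)$, where
$$
a=\int_0^1f'\big(\theta u+(1-\theta)v\big)\,d\theta
$$
is a smooth function of $\mathbf u$. Put $\delta=\sup_{t\in[0,T]}\|w(t)\|_{B^{\sigma-1}}$. We claim that $\|P_N(aw)\|\lesssim\delta N^{1-\sigma}$ on $[0,T]$.

For the pieces $aw_K$ with $K\sim N$, this follows from $a\in L^\infty$. If $K\not\sim N$ and $J=\max(K,N)$, only $a_{\ge J/4}$ contributes to $P_N(aw_K)$, and $\|a_{\ge J/4}\|\lesssim J^{-\sigma}$ by Lemma 2. Bernstein's inequality at the smaller frequency gives
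$$
\sum_{K\not\sim N}\|P_N(aw_K)\|\lesssim\delta\sum_K\frac{\min(K,N)^{1/2}K^{1-\sigma}}{\max(K,N)^{\sigma}}\lesssim\delta N^{3/2-2\sigma}\le\delta N^{1-\sigma}.
$$
This proves the claim, and hence $[w_N]_N\lesssim\delta N^{1-\sigma}$. Proposition 6 now gives
$$
\delta\le\|w(0)\|_{B^{\sigma-1}}+CT^{1/4}\delta ,
$$
which proves (a) once $CT^{1/4}\le\frac12$.

(b) Let $\lambda=\sup_{N,\,t\in[0,T]}\|u_N(t)\|/e_N$. This is finite because only finitely many blocks are nonzero, and we may assume $\lambda>0$. Take
$$
\mathbf u=(u,u),\qquad c_N=\min(\lambda e_N,RN^{-\sigma}),\qquad a=f'(u),\qquad w=u_x .
$$
Then $\mathcal Lw+\Pi_n\partial_x(aw)=0$ on $(0,T)$, and $[w_N]_N\lesssim Nc_N$ by (5.2). Proposition 6 gives
$$
\|\partial_xu_N(t)\|\le2Ne_N+CT^{1/4}\lambda Ne_N ,
$$
with $C$ independent of $\lambda$, $e$ and $n$. For $N\ge2$ we have $\|u_N\|\le2N^{-1}\|\partial_xu_N\|$. For $N=1$, conservation of the mean gives $\|u_1(t)\|\le e_1+\|\partial_xu_1(t)\|$. Therefore $\lambda\le4+CT^{1/4}\lambda$, which proves (b) once $CT^{1/4}\le\frac12$. ∎

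**Uniqueness.** Two solutions in $L^\infty(0,T;H^\sigma)$ are bounded in $B^\sigma$ by some $R$. Applying Corollary 7(a) on successive intervals of length at most $T_*(R,1)$ proves part 2.

**Existence.** Put $R=9r$ and $T=T(r)=T_*(R,1)$. Let $s\ge\sigma$, and let $u_0\in H^s$ satisfy $\|u_0\|_{H^\sigma}\le r$. If $u_0=0$, the zero solution satisfies all the bounds below, so assume $u_0\ne0$.

Let $u^n$ solve (5.1) with datum $\Pi_nu_0$, and apply Corollary 7(b) with $e_N=rN^{-\sigma}$. For $t\le T$, as long as $\|u^n\|_{B^\sigma}$ has stayed at most $9r$, it is in fact at most $8r$. By continuity in time, $\|u^n(t)\|_{B^\sigma}\le8r$ on all of $[0,T]$.

Now fix an integer $m>s$ and define
$$
e_N(u_0)=\sum_M\min\big((M/N)^m,(M/N)^\rho\big)\,\|P_Mu_0\| .
$$
This is an $m$-envelope with $e_N(u_0)\ge\|P_Nu_0\|$. Since $\rho<s<m$, Young's convolution inequality shows that
$$
u_0\mapsto\big(N^se_N(u_0)\big)_N\quad\text{is Lipschitz from }H^s\text{ to }\ell^2. \tag{5.3}
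$$
Applying Corollary 7(b) on successive subintervals of $[0,T]$ of length at most $T_*(R,m)$ gives
$$
\sup_{t\in[0,T]}\|P_Nu^n(t)\|\le C(r,m)\,e_N(u_0). \tag{5.4}
$$
Thus the high-frequency tails of $u^n$ are small in $C([0,T];H^s)$, uniformly in $n$. By (5.1), each Fourier coefficient of $u^n$ is bounded and Lipschitz in time, uniformly in $n$. The Arzelà–Ascoli theorem gives a subsequence converging in $C([0,T];H^s)$.

Since $s>\frac12$, the convergence is uniform on $[0,T]\times\mathbb T$, so the limit $u$ solves (1.1). It inherits (5.4) and the bound $\|u(t)\|_{B^\sigma}\le8r$.

**Continuous dependence.** Let $u_0^{(j)}\to u_0$ in $H^s$, with all $H^\sigma$ norms at most $r$, and let $u^{(j)},u$ be the corresponding solutions. By Corollary 7(a), $P_Nu^{(j)}\to P_Nu$ in $C([0,T];L^2)$ for every $N$. By (5.3) and (5.4), the high-frequency tails of $u^{(j)}$ and $u$ are small in $C([0,T];H^s)$, uniformly in $j$. Hence $u^{(j)}\to u$ in $C([0,T];H^s)$. This completes the proof of the theorem. ∎
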